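# Leakage and the threshold of nonlinear energy transmission in the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave of amplitude $A$ and gap frequency $\Omega<1$ is sent from a dispersionless linear medium onto a sine-Gordon medium at rest. We prove that: i) at nonresonant frequencies a weak monochromatic wave is never totally reflected, and for $\Omega>1/3$ the mean transmitted power is asymptotic to an explicit multiple of $A^6$; ii) near the band edge there is nevertheless a sharp threshold, $A=2\sqrt{1-\Omega^2}$, across which the least attainable power passes from $O(A^6)$ to at least a multiple of $A^4$; iii) above an explicit incident energy, transmission occurs at every frequency.

## Introduction

Self-induced transparency [1] and gap solitons [2] showed that a nonlinear medium can carry radiation which linear theory forbids. Caputo, Leon and Spire [3] examined the simplest scattering problem of this kind, a plane wave falling on a sine-Gordon medium at a frequency in the gap. Their simulations showed transmission above an incident energy that appeared not to depend on the frequency. They left the theory of this threshold open.

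Later physical work mostly prescribed a boundary motion in place of the incident wave. Geniet and Leon [4] identified the threshold of this *nonlinear supratransmission* with the amplitude $4\arccos\Omega$ of the stationary breather. They confirmed it by simulation and experiment, and observed a third harmonic emitted below threshold [5]. The transition has been interpreted as an instability [6] and, in lattices, as the turning point of a branch of periodic states [7, 8]. These arguments do not control the continuous equation for large times, on either side of the threshold.

A second line of work uses integrability on the half-line [9]. Long-time asymptotics for sine-Gordon are known when both boundary values decay [10]. For periodic driving, the results on the nonlinear Schrödinger equation in [11, 12] take as given that the unknown boundary value becomes periodic. For sine-Gordon this periodicity has been checked to third order of perturbation theory [13]. Outgoing periodic states of driven lattices were constructed in [14].

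We return here to the scattering problem of [3] and make no assumption on the behaviour of its solution. Below threshold, the difficulty is that the medium radiates forever, so that no localized state is available. Above threshold, every possible motion has to be controlled.

## Statement of the problem

We take the model of [3] with a dispersionless first medium ($\omega_1=0$), in units where $c_2=\omega_2=1$:
$$u_{tt}-c^2u_{xx}=0\quad(x<0),\qquad u_{tt}-u_{xx}+\sin u=0\quad(x>0).$$
The field is continuous and $c^2u_x(0^-)=u_x(0^+)$. If the incident wave is $\frac12F(t-x/c)$, elimination of the reflected wave leaves
$$u_x=c\,(u_t-F')\quad\text{at }x=0^+. \tag{1}$$
The nonlinear medium is at rest at $t=0$, so $u=0$ for $x\ge t$. The monochromatic wave is $F=2A\sin\Omega t$ with $0<\Omega<1$, and we put $\kappa=\sqrt{1-\Omega^2}$. A *switch-on* is any square-integrable modification of $F'$ on a bounded interval $[0,t_0]$.

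Since $\sin u$ is Lipschitz, d'Alembert's formula gives a unique global solution of locally finite energy. The same holds for the sideways and characteristic Cauchy problems used below. Identities for smooth solutions extend to this class by approximation.

The energy and momentum
$$E=\int_0^\infty\left[\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\right]dx,\qquad P=-\int_0^\infty u_tu_x\,dx$$
obey $|P|\le E$ and
$$E'=-u_tu_x,\qquad P'=\tfrac12(u_t^2+u_x^2)-(1-\cos u), \tag{2}$$
the right sides being taken at $x=0$. We want the mean transmitted power $\Phi=\lim_{T\to\infty}E(T)/T$. The response is called *asymptotically periodic* if, up to a multiple of $2\pi$, $u(0,\cdot)$ is a periodic function plus an element of $W^{1,1}\cap H^1(\mathbb R_+)$.

## Method

Let $b$ be the spectral parameter and set
$$a=1/b,\quad s=\tfrac12(a-b),\quad k=\tfrac12(a+b),\quad \ell=u_t+u_x,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
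Let $\Pi_u$ be the orthogonal projection on $(-\sin\frac u2,\cos\frac u2)^T$. Sine-Gordon is the compatibility condition of
$$\chi_x=\left(\tfrac a2\Pi_0+\tfrac b2\Pi_u+\tfrac\ell4J\right)\chi,\qquad \chi_t=M\chi,\quad M=\tfrac a2\Pi_0-\tfrac b2\Pi_u+\tfrac\ell4J. \tag{3}$$
The ratio $m=\chi_2/\chi_1$ satisfies the Riccati equation of the Weyl function (compare [15]),
$$m_t=sm+\tfrac\ell4(1+m^2)+\tfrac b4(1-m^2)\sin u+\tfrac b2(1-\cos u)m. \tag{4}$$
For the physical solution we take $\chi=e_1=(1,0)^T$ in $x\ge t$. When $\operatorname{Re}b>0$, $|\chi|$ is nondecreasing in $x$, so $|\chi|\le1$. The converse below is a form of the global relation [9]. Its proof follows an idea of Bennewitz [16].

**Lemma 1.** *Let $u\in H^1_{\rm loc}$ and $\ell\in L^2_{\rm loc}$ be given for $t\ge0$, with $u(0)=0$. Suppose that the solution of $\chi_t=M\chi$, $\chi(0)=e_1$, is bounded on bounded time intervals as $b\to0^+$. Then $u,\ell$ are the boundary values of a solution that vanishes for $x\ge t$.*

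*Proof.* Solve sine-Gordon sideways in $0\le x\le t$ and extend $\chi$ by (3). Since $\chi_t-\chi_x=-b\Pi_u\chi$, the value $\chi(x,x)$ is bounded as $a\to+\infty$. Along $t=x$ we have $\chi'=(a\Pi_0+\frac\ell2J)\chi$. Hence $\chi(x,x)$ is entire of exponential type in $a$ and bounded for $\operatorname{Re}a\le0$. By Phragmén–Lindelöf in the two remaining quadrants, it is independent of $a$. This forces $\Pi_0\chi=0$, and then $\ell=0$, on $t=x$. So $u(x,x)=0$, and $u$ extends by zero. ∎

**Outgoing states.** Let $\mathbb D_+=\{|b|\le1,\ \operatorname{Re}b\ge0\}$ and let $U_r$ be its open $r$-neighbourhood, $r\le1/4$. For $f=\sum f_n(b)e^{in\Omega t}$, analytic in a domain $U\supset U_r$, we use the algebra norm
$$\|f\|^2=\sum(1+n^2)\sup_U|f_n|^2.$$
Brackets denote time averages.

An *outgoing state* is a periodic solution $(\bar u,\bar\ell,\bar m)$ of (1) and (4), of finite norm, with odd harmonics only, real for real $b$, and with $\bar m=0$ at $b=0$. We attach to it
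$$\delta(b)=-2\langle M_{11}+M_{12}\bar m\rangle,\qquad p=s+\delta,$$
and a periodic solution $\chi=\chi_1(1,\bar m)^T$ of $\chi_t=(M+\delta/2)\chi$. Here $\chi_1$ is analytic, has no zeros, and equals $1$ at $b=0$. We also set
$$W=\chi^T\chi,\qquad Y=b(W-2\chi^T\Pi_{\bar u}\chi),\qquad Z=pW-W_t+Y=kW-\Theta, \tag{5}$$
where $\Theta=\chi^T(a\Pi_0+b\Pi_{\bar u})\chi$.

**Lemma 2.** *Let $\varepsilon=\sup_{U_r}|\delta|$ and suppose that $\varepsilon/r^2$ is small. There are a real $\omega=1+O(\varepsilon)$ and an analytic change of variable $b=b(\beta)=\beta(1+O(\varepsilon/r))$, from $U_{r/4}$ into $U_{r/2}$, such that $p=\frac\omega2(\beta^{-1}-\beta)$. It preserves the sign of the real part, and $\tilde k:=\sqrt{p^2+\omega^2}=k+O(\varepsilon/r)$.*

*Proof.* For imaginary $b$, $M$ is skew-Hermitian, so $p$ is imaginary. By Rouché's theorem, $p'$ has one zero in each disc $|b\mp i|<r/2$, within $O(\varepsilon/r)$ of the centre. By symmetry these zeros are imaginary. Call the critical values $\mp i\omega$.

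The function $4b^2(p^2+\omega^2)=(1+b^2)^2+O(\varepsilon)$ has double zeros at these points and no other zeros in $U_r$. It therefore has an analytic square root $2b\tilde k=1+b^2+O(\varepsilon/r)$, the estimate extending into the discs by the maximum principle. Then $\beta=\omega/(p+\tilde k)=b(1+O(\varepsilon/r))$ is imaginary for imaginary $b$, and is invertible as stated. ∎

The half-plane $\operatorname{Re}p\ge0$ corresponds to $\beta\in\mathbb D_+$. There $\tilde k$ lies in the same closed quadrant as $p$, so
$$|cp+\tilde k|^2\ge c^2|p|^2+|p^2+\omega^2|. \tag{6}$$
A *mode* is a nonzero sequence $(v_n)$, $n$ odd, with $(1+|p_n|)|v_n|$ bounded, such that
$$\sum_j\left(c\,p_jW_{n-j}+Z_{n-j}\right)\Big|_{p=p_n}v_j=0\quad\text{for all odd }n, \tag{7}$$
where $p_n=\nu+in\Omega$, $\operatorname{Re}\nu\ge0$ and $|\operatorname{Im}\nu|\le\Omega$.

**A function space.** Put $D=(p^2+\omega^2)/(p+\omega)^2$, which vanishes at the band edges. Let $X_0$ consist of the Laplace transforms $\xi(p)=\int_0^\infty e^{-p\tau}\check\xi(\tau)d\tau$ of real functions with
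$$\|\xi\|_X=\|\check\xi\|_{L^1}+\|\check\xi\|_{L^2}+\|\tau(D\xi)^\vee\|_{L^1}<\infty.$$
Write $X=\mathbb R\oplus X_0$ and $|\xi|_1=\|\check\xi\|_{L^1}$. We need three properties.

(a) $X$ is a Banach algebra, and on $X_0$
$$\|D\xi\zeta\|_X\le C\left(|D\xi|_1\|\zeta\|_X+\|\xi\|_X|D\zeta|_1\right).$$
Indeed, multiplication by $\tau$ corresponds to $-\partial_p$. It suffices to apply Young's inequality to $(D\xi\zeta)'=(D\xi)'\zeta+\xi(D\zeta)'-D'\xi\zeta$ and to $(D\xi\cdot D\zeta)'$.

(b) A real function $h(\beta)$, analytic near $\mathbb D_+$, belongs to $X$, with norm bounded by a constant times its supremum on that neighbourhood. Indeed, $\beta$ is the transform of $J_1(\omega\tau)/\tau\in L^1\cap L^2$, where $J_1$ is the Bessel function, and its spectrum in the algebra $\mathbb C\oplus L^1$ is $\mathbb D_+$. Apply the holomorphic functional calculus to $(h-h(0))/\beta$ and to $\partial_p(Dh)$. The latter is analytic because $D$ has double zeros at $\beta=\pm i$.

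(c) The shift $(S_t\xi)^\vee(\tau)=\check\xi(t+\tau)$ satisfies
$$\sup_t\|S_t\xi\|_X+\int_0^\infty|DS_t\xi|_1\,dt\le C\|\xi\|_X.$$
This is immediate if $DS_t$ is replaced by $S_tD$. The difference has kernel $\int_0^t(D-1)^\vee(t+\tau-\tau')\check\xi(\tau')d\tau'$, and $(D-1)^\vee$ decays exponentially.

**Proposition 3.** *Consider an outgoing state that satisfies the hypothesis of Lemma 2, has $\omega\ne n\Omega$ for all odd $n$, and has no mode. If $v_0\in\mathbb R$ and $m_0-\bar m(0,\cdot)\in X_0$ are small, there is $v\in W^{1,1}\cap H^1(\mathbb R_+)$, with $v(0)=v_0$, having the following property. For*
$$u=\bar u+v,\qquad \ell=\bar\ell+(1+c)v',$$
*the solution of (4) with $m(0)=m_0$ is bounded uniformly for $t\ge0$ and small $b>0$.*

*Proof.* When $v=0$, the function $\zeta=\chi_1^2(m-\bar m)$ obeys $\zeta_t=p\zeta+Q\zeta^2$, where $Q=-M_{12}/\chi_1^2$ has odd harmonics. Let $h_n(\beta)$ be the polynomial of degree at most four that vanishes at $0$ and agrees to first order with $Q_n/(p+in\Omega)$ at $\beta=\pm i$. Then $Q-h_t-ph=D\tilde Q$, and by (b) both $h$ and $\tilde Q$ are bounded in $X$.

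For general $v$ put $\xi=\zeta/(1+h\zeta)$ and $\lambda=(1+c)v'$. Let $\tilde M$ be the increment of $M$ due to $v$. Equation (4) becomes
$$\xi_t=p\xi+D\tilde Q\xi^2+\det(z,\tilde Mz),\qquad z=(1-h\xi)\chi+\xi\chi_1^{-1}e_2.$$
This has the form
$$\xi_t=p\xi+\tfrac14\lambda+f,\qquad f=\tfrac14[(W-1)\lambda+Yv]+f^{\rm nl}\in X_0. \tag{8}$$
Apart from $D\tilde Q\xi^2$, every term of $f^{\rm nl}$ contains one of the factors $bv^2$, $v\xi$, $\lambda\xi$. Measure $(v,\xi)$ by
$$\|v\|_{W^{1,1}}+\sup_t\|\xi\|_X+\int_0^\infty|D\xi|_1dt.$$
By (a), on a small ball of radius $\varrho$, the map $f^{\rm nl}$ into $L^1(\mathbb R_+;X_0)$ has size $O(\varrho^2)$ and Lipschitz constant $O(\varrho)$.

Since $\partial_tS_t\xi=pS_t\xi-\check\xi(t)$, equation (8) follows from
$$\xi(t)=S_t\xi_0+\int_0^tS_{t-t'}f(t')dt',\qquad \lambda(t)+4\int_0^t\check f(t',t-t')dt'=-4\check\xi_0(t). \tag{9}$$
The part of the second equation that is linear in $v$ is
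$$\mathcal Lv=\lambda+\int_0^t\left[(W-1)^\vee(t',t-t')\lambda(t')+\check Y(t',t-t')v(t')\right]dt'.$$
We claim that $v\mapsto(v(0),\mathcal Lv)$ is an isomorphism from $W^{1,1}$ onto $\mathbb R\times L^1$. It suffices to take $v(0)=0$ and use $y=v'+v\in L^1$ as unknown.

Cut $\mathbb R_+$ into intervals of length $\pi/\Omega$. Then $\mathcal L/(1+c)$ is the identity plus a lower triangular block Toeplitz operator, with compact blocks of summable norms. By the Bochner–Phillips theorem [17], such an operator is invertible if its symbol is invertible at every point of the closed unit disc. At the centre, the symbol is the identity plus a Volterra operator. At any other point, noninvertibility would give a null vector. This is a solution $y=\sum y_ne^{p_nt}$ of the equation integrated from $-\infty$, with $y_n$ bounded. The coefficients $v_n=y_n/(1+p_n)$ then satisfy
$$\sum_j\left[(1+c)p_jW_{n-j}+Y_{n-j}\right]_{p=p_n}v_j=0.$$
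By (5) this is (7), which proves the claim.

The claim and (c) make (9) a contraction for small data. Its second equation and Minkowski's inequality give $v'\in L^2$. Finally $\xi$ is uniformly small, so $m$ is bounded. ∎

The pair $(u,\ell)$ so obtained satisfies (1). A bound on $m$ also gives the bound required in Lemma 1, because the first component of a solution of $\chi_t=M\chi$ has logarithmic derivative $M_{11}+M_{12}m$. Whenever this pair is the physical response, (2) and $v'\in L^2$ give
$$\Phi=-\langle\bar u_t\bar u_x\rangle,\qquad \bar u_x=\bar\ell-\bar u_t. \tag{10}$$

**The breather.** Put $\alpha=\operatorname{sech}\kappa(x+x_0)$, $\theta=\tanh\kappa(x+x_0)$ and $g=(\kappa\alpha/\Omega)\sin\Omega t$. Substitution shows that (3) is solved by
$$u=B=4\arctan g,\qquad \chi_B=\frac{1+gJ}{(k+\kappa)(1+g^2)}\binom{k+\kappa\theta}{-sg-g_t}. \tag{11}$$
For a breather or multi-breather $B$, we write $F_B$ for the mean-zero input defined by $cF_B'=cB_t-B_x$ at $x=0$.

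For odd $n$ set $s_n=in\Omega$ and $b_n=k_n-s_n\in\mathbb D_+$, where $k_n=\sqrt{1-n^2\Omega^2}$ in the gap and $k_n=i\operatorname{sgn}(n)\sqrt{n^2\Omega^2-1}$ outside it. Then
$$s_n-s=\frac{(b-b_n)(1+bb_n)}{2bb_n}. \tag{12}$$

## Results

**1 – Weak waves leak.**

**Theorem 1.** *Suppose $n\Omega\ne1$ for all odd $n$, and let $N$ be the least odd integer with $N\Omega>1$. Let $F$, applied from $t=0$, be periodic with odd harmonics and small norm. Then the response is asymptotically periodic. There is a small stationary multi-breather $B$ such that $G=F-F_B$ has no harmonic in the gap, and*
$$\Phi=\left(1+O(\|F\|^2)\right)\Phi_2(G),\qquad \Phi_2(G)=\sum_{|n|\ge N}\frac{c^2|n\Omega|^3|k_n|}{(c|n\Omega|+|k_n|)^2}|G_n|^2. \tag{13}$$
*For $F=2A\sin\Omega t$ with $A>0$ small, $0<\Phi=O(A^{2N})$. If $\Omega>1/3$, then*
$$\Phi=\frac{3c^6\Omega^7\sqrt{9\Omega^2-1}}{128\,(c^2\Omega^2+\kappa^2)^2\left(3c\Omega+\sqrt{9\Omega^2-1}\right)^2}\,A^6\left(1+O(A^2)\right). \tag{14}$$

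*Proof.* Fix $r$ so that $U=U_r$ stays away from all the points $-1/b_n$. Write (4) as $m_t=sm+\frac14(\ell+bu)+\mathcal N$, where $\mathcal N$ is of third order. By (12), an outgoing state is exactly a solution of
$$(cs_n+k_n)u_n=cs_nF_n-4\mathcal N_n(b_n),\qquad \ell_n=-b_nu_n-4\mathcal N_n(b_n),$$
$$m_n=\frac{2bb_n}{1+bb_n}\left[\frac{u_n}4+\frac{\mathcal N_n(b)-\mathcal N_n(b_n)}{b-b_n}\right].$$
The difference quotient is at most $2r^{-1}\sup|\mathcal N_n|$. Contraction gives a unique small solution, analytic and odd in $F$.

As $F\to0$, we have $\delta\to0$ and $\omega\to1$, and $\mathcal L$ converges in norm to its value at $F=0$. There (7) reads $(cp_n+\tilde k)v_n=0$, so (6) excludes modes. Proposition 3 therefore holds with uniform constants. Apply it with $m_0=0$ and $v_0=-\bar u(0)$. By Lemma 1 the result is the physical response.

By (10), $\Phi$ is an even analytic function of $F$, with quadratic part $\Phi_2$. It is nonnegative, since $E\ge0$. The Comment provides $B$ with $\Phi(F_B)=0$, with $\|F_B\|\le C\|F\|$, and with the gap harmonics of $F_B$ equal to those of $F$. So $F_B$ is a minimum of $\Phi$, and Taylor's formula gives
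$$\Phi(F_B+G)=\Phi_2(G)+O(\|F\|^2\|G\|^2).$$
Since $\Phi_2(G)\asymp\|G\|^2$, this is (13).

For a sinusoid, $F_B$ depends analytically on $F_{\pm1}$ and is covariant under time translations. Hence $G=O(A^N)$. The Comment shows that $G\ne0$.

When $N=3$, the same argument applies with $B$ given by (11) and $\gamma=\kappa\alpha/\Omega$ small. Put $\Lambda^2=c^2\Omega^2+\kappa^2$. The first and third harmonics of $cF_B'$ have amplitudes $4\gamma\Lambda$ and $\gamma^3\Lambda$, up to factors $1+O(\gamma^2)$. Matching the first to $2cA\Omega$ and inserting the third in (13) gives (14). ∎

**2 – Near the band edge, the leakage regime extends up to $A=2\kappa$.**

**Theorem 2.** *Fix $c>0$ and $0<\alpha_0<1$, and let $A=2\alpha_0\kappa$. For every sufficiently small $\kappa$ there is a switch-on for which the response is asymptotically periodic and*
$$\Phi=\frac{3\sqrt8\,c^2}{128\,(3c+\sqrt8)^2}\,A^6\,(1+O(\kappa)). \tag{15}$$

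*Proof. Step 1: the outgoing state.* Choose $x_0>0$ and the origin of time so that $G=F-F_B$ has no first harmonic. At $x=0$ we then have $\alpha=\alpha_0+O(\kappa^2)$, and $G'$ is a third harmonic of amplitude $\alpha^3\kappa^3$, up to $O(\kappa^5)$. Take
$$U=\{|b|<2,\ |k+\kappa|>(1-\theta/2)\kappa\}.$$
This domain contains $U_r$ with $r=\kappa\theta/4$, and on it $|k+\kappa\theta|\ge\frac\theta2|k+\kappa|$. So $\chi_B$ and $1/\chi_{B,1}$ have norms bounded uniformly in $\kappa$, and
$$m_B=\frac{(b+\kappa\theta)g-g_t}{k+\kappa\theta}+O(\kappa). \tag{16}$$
For the breather, $\delta=0$ and $\Theta=W_x$, with
$$W=\frac{(k+\kappa\theta)^2+(sg+g_t)^2}{(k+\kappa)^2(1+g^2)}.$$
Put $K=k/\kappa$ and $w=\left[(s+s_1)^2e^{2i\Omega t}+(s-s_1)^2e^{-2i\Omega t}\right]/4s_1^2$. Then
$$W=\frac{(K+\theta)^2+\alpha^2w}{(K+1)^2}+O(\kappa^2),\qquad \Theta=2\kappa\alpha^2\,\frac{K+\theta-\theta w}{(K+1)^2}+O(\kappa^3). \tag{17}$$
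Two consequences will be used, the first obtained from $\partial U$ by the maximum principle.

(i) $\|(k+\kappa)(W-1)\|+\|Z-k\|=O(\kappa)$.

(ii) For $n=\pm1$ and $|b|\ge\frac12$, $\ \sum_{|j|\ge3}\left(|W_{n-j}|+|Z_{n-j}|\right)\le C(\kappa^2+|s-s_n|)$.

Seek $\bar u=B+v$ and $\bar u_x=B_x+q$, with $q=c(v'-G')$ and $v$ periodic. Set $\zeta=\chi_{B,1}^2(\bar m-m_B)$. By (5), equation (4) becomes
$$(\partial_t-s)(4\zeta-Wv)=R:=Wq+Zv+\mathcal N, \tag{18}$$
where $\mathcal N$ is at least quadratic in $(v,v',q,\zeta)$, uniformly in $\kappa$. For given $\mathcal N$, (12) shows that $\zeta$ is analytic in $U$ exactly when $R_n(b_n)=0$ for all odd $n$. It then vanishes at $b=0$.

By (i), the conditions with $|n|\ge3$ read
$$(cs_n+k_n)v_n=cs_nG_n-\mathcal N_n(b_n),$$
up to an operator of norm $O(\kappa)$ acting on $(v',G')$. In the conditions with $n=\pm1$, the matrix acting on $q_{\pm1}$ is
$$\frac14\begin{pmatrix}(1+\theta)^2&\alpha^2\\ \alpha^2&(1+\theta)^2\end{pmatrix}+O(\kappa).$$
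It is invertible, and by (ii) the other harmonics enter with coefficients $O(\kappa^2)$. Hence
$$\|v'\|\le C(\|G'\|+\|\mathcal N\|),\qquad |v_{\pm1}|\le C(\kappa^2\|G'\|+\|\mathcal N\|).$$
On $\partial U$ we have $|s-s_{\pm1}|\ge\kappa^2/C$, and $|s-s_n|\ge1$ for $|n|\ge3$. With (ii) and the maximum principle, (18) gives
$$\|\zeta\|\le C(\|G'\|+\kappa^{-2}\|\mathcal N\|).$$
The iteration thus preserves a ball $\|v'\|+\|\zeta\|\le C\kappa^3$ and has Lipschitz constant $O(\kappa)$ there. At its fixed point, $\mathcal N=O(\kappa^6)$ and $v_{\pm1}=O(\kappa^5)$.

To find the power, note that at $b=b_1$
$$\operatorname{Re}(e^{-i\Omega t}W)=\frac{e^{\kappa x_0}}{8\kappa}B_t,\qquad \operatorname{Re}(e^{-i\Omega t}Z)=-\frac{e^{\kappa x_0}}{8\kappa}B_{xt}.$$
So $R_1(b_1)=0$ gives $\langle B_tq+B_xv'\rangle=O(\kappa^7)$. Since $\langle B_tB_x\rangle=0$,
$$-\langle\bar u_t\bar u_x\rangle=-\langle v'q\rangle+O(\kappa^7)=\Phi_2(G)+O(\kappa^7).$$
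This is the value (15).

*Step 2: absence of modes.* In passing from $B$ to the new state, $M_{11}$ changes by $O(\kappa^4)$, and $M_{12}(\bar m-m_B)=O(\kappa^4)$. The change of $M_{12}$ is $O(\kappa^3)$ with first harmonic $O(\kappa^5)$, so by (16) its product with $m_B$ has mean $O(\kappa^4)$. Thus $\delta=O(\kappa^4)$. Lemma 2 applies, with $\omega=1+O(\kappa^4)$ and $\tilde k=k+O(\kappa^3)$. In particular $\omega$ is not an odd multiple of $\Omega$. We may normalize $\chi=\chi_B+O(\kappa^3)$, so that (17), (i) and (ii) remain valid.

Suppose there are modes along a sequence $\kappa\to0$. If $|\nu|/\kappa^2\to\infty$, then $|k|/\kappa\to\infty$ uniformly over the points $p_n$. By (i) and (6), the system (7) is then diagonally dominant, a contradiction. We may therefore assume $\nu=O(\kappa^2)$.

The rows $|n|\ge3$ show that the higher harmonics are $O(\kappa)$ relative to $v_{\pm1}$. By (ii), the block $n,j=\pm1$ must then have determinant $O(\kappa^2)$. Put
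$$K_\pm=\tilde k(p_{\pm1})/\kappa,\qquad \Sigma=K_++K_-,\qquad \Delta=K_+-K_-.$$
The number $K_+$ lies in the closed first quadrant, $K_-$ in the closed fourth, and $K_+^2+K_-^2=2+O(\kappa^2)$. Hence
$$\operatorname{Im}\Delta\ge0,\qquad \operatorname{Re}\Sigma\ge1-o(1),\qquad \Sigma^2+\Delta^2=4+O(\kappa^2). \tag{19}$$
Write $\epsilon=\kappa/c$ and $L_\pm=K_\pm+\theta$. Let the block act on $cp_{\pm1}v_{\pm1}$ and multiply its rows by $(K_\pm+1)^2$. By (17) it becomes
$$\begin{pmatrix}L_+^2-i\epsilon(K_+L_+^2-2\alpha^2L_+)&\alpha^2[1+i\epsilon(K_++2\theta)]\\ \alpha^2[1-i\epsilon(K_-+2\theta)]&L_-^2+i\epsilon(K_-L_-^2-2\alpha^2L_-)\end{pmatrix}+O(\kappa^2).$$
Its determinant is $\Xi\,[\Xi(1-i\epsilon\Delta)-2\alpha^2]+O(\kappa^2)$, where
$$\Xi=L_+L_-+\alpha^2=\tfrac12\Sigma(\Sigma+2\theta)+O(\kappa^2).$$
By (19), $\Xi$ stays away from zero, so the bracket is $O(\kappa^2)$. Let $\Sigma_0=\sqrt{4-3\theta^2}-\theta\in(0,2)$ and $\Delta_0=\pm\sqrt{4-\Sigma_0^2}$. Solving together with (19), we find
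$$\Sigma=\Sigma_0+\frac{2i\epsilon\alpha^2\Delta_0}{\Sigma_0+\theta}+O(\kappa^2),\qquad \Delta=\Delta_0-\frac{2i\epsilon\alpha^2\Sigma_0}{\Sigma_0+\theta}+O(\kappa^2).$$
So $\operatorname{Im}\Delta<0$, contrary to (19). Proposition 3 therefore applies.

*Step 3: reaching the state from rest.* Now fix $\kappa$. We use rational Weyl functions, as in [18]. By Runge's theorem there is a real polynomial $m_*$, with $m_*(0)=0$, as close as we wish to $\bar m(0,\cdot)$ on $U_{r/2}$. Put $e(u)=(\cos\frac u2,\sin\frac u2)^T$. Add to $(1,m_*)^T$ a small term $\varepsilon b^ne(\bar u(0))$ of higher degree, and cancel common factors. This gives a vector polynomial $\chi^*$ without zeros. It equals $e_1$ at $b=0$, its leading coefficient is parallel to $e(\bar u(0))$, and by (b) its ratio $\chi_2^*/\chi_1^*$ is as close as we wish to $\bar m(0,\cdot)$ in $X$. Let $n$ now denote its degree.

Along a characteristic $x+t=t_0$, parametrized by $x$, the system (3) is $\chi'=b\Pi_u\chi$. With $\chi=d\,e(u)+y\,Je(u)$ it reads
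$$d'=\tfrac12u'y,\qquad y'=by-\tfrac12u'd.$$
Start from $\chi^*$ and $u=\bar u(0)$. Choose $u'$ to cancel the coefficient of $b^n$ in $y'$. Then $\deg y<n$ and the leading coefficient of $d$ is constant.

For imaginary $b$, $|\chi|$ is conserved, so all coefficients stay bounded. For $\operatorname{Re}b>0$ we have $(|\chi|^2)'=2\operatorname{Re}b\,|y|^2$. Thus $y$ is square integrable with bounded derivative, and tends to zero. Any limit point of $d$ satisfies $|d|\ge|\chi^*|>0$ for $\operatorname{Re}b\ge0$, with equality on the imaginary axis. This determines it, so $d\to d_\infty$, with all zeros in $\operatorname{Re}b<0$.

The equation for $y$ is governed by the companion matrix of $d$. Consequently $y$, $u$ and $d$ converge at an exponential rate $e^{-\eta x}$. Setting $b=0$ shows that the limit of $u$ is a multiple of $2\pi$, which we subtract.

Cut $u$ off to zero on $[L,L+1]$, and solve $\chi'=b\Pi_u\chi$ backwards from the limiting value $\pm d_\infty e_1$. As $L\to\infty$, the value at $x=0$ tends to $\chi^*$ locally uniformly in $\operatorname{Re}b>-\eta/2$. This half-plane contains $b(\mathbb D_+)$, so by (b) the ratios converge in $X$.

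Take $t_0=2(L+1)$ large and in phase with the time origin of Step 1. Solve the characteristic problem with these data on $x+t=t_0$ and zero data on $t=x$. Equation (1) then defines $F'$ on $[0,t_0]$. Continue for $t\ge t_0$ by Proposition 3, with $v_0=0$. Lemma 1 and (10) complete the proof. ∎

**3 – Beyond $A=2\kappa$, no switch-on avoids strong transmission.**

**Theorem 3.** *There are positive constants $A_0,\eta,C$, depending only on $c$, such that for $2\kappa\le A\le A_0$ and every switch-on*
$$\liminf_{T\to\infty}\frac{E(T)}T\ \ge\ \eta A^2(A^2-4\kappa^2)-CA^6. \tag{20}$$

*Proof.* We show that $|\chi(0,T)|$ can be small only if $E(T)$ is large, and then that the drive forces it to be small.

*Step 1.* The function $I(a)=-\log|\chi(0,T)|^2$ is nonnegative and superharmonic for $\operatorname{Re}a>0$. For real $a$, the polar angle $\phi$ of $\chi(x,T)$ vanishes at $x=T$, and (3) gives
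$$4\phi_x=a\sin2\phi+b\sin(2\phi-u)+\ell,\qquad I=\int_0^T\left[a\sin^2\phi+b\sin^2(\phi-\tfrac u2)\right]dx.$$
Multiply the first equation by $\phi$ and integrate backwards from $x=T$. As $a\to\infty$ this gives $\phi\to0$ uniformly and $a\|\phi\|_{L^2}\le\frac12\|\ell\|_{L^2}+o(1)$. Hence $\limsup aI(a)\le E(T)$.

The Riesz representation [19] then has no linear term and reads
$$I(a)=\int\log\left|\frac{a+\bar\zeta}{a-\zeta}\right|d\rho_1(\zeta)+\int\frac{\operatorname{Re}a}{|a-iy|^2}\,d\rho_2(y),$$
with positive measures $\rho_1,\rho_2$. Fatou's lemma gives $\int2\operatorname{Re}\zeta\,d\rho_1+\int d\rho_2\le E(T)$. Over a closed disc $\mathcal D$ in $\operatorname{Re}b>0$, the two kernels have area integrals $O(\operatorname{Re}\zeta)$ and $O(1)$. Thus
$$\int_{\mathcal D}I\,d^2b\le C_{\mathcal D}\,E(T). \tag{21}$$

*Step 2.* At $b=-i+\epsilon e^{-i\pi/4}$ we have $k\sim\epsilon e^{-i\pi/4}$ and $s=i-\epsilon^2/2+O(\epsilon^3)$. So we can fix $\mathcal D$, depending only on $c$, on which
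$$-\operatorname{Re}s\ge\tfrac12(\operatorname{Re}b)^2,\qquad \operatorname{Re}\frac c{8k}\ge2+c^2,\qquad \operatorname{Re}\frac s{8k^2}\le-2. \tag{22}$$
From here on $F=2A\sin\Omega t$. Let $M^0$ be the matrix $M$ for $u=F$, $u_x=0$. At $A=0$ its Floquet multipliers are distinct, because $\operatorname{Re}s<0$. There is therefore a periodic matrix $V=1+O(A)$, analytic in $A$, with
$$V^{-1}(M^0V-V_t)=\operatorname{diag}(\mu,s-\mu).$$
Its diagonal can be taken even in $A$ and its off-diagonal odd. To first order,
$$V_{21},\,V_{12}=-\frac{kF'\pm(\kappa^2-kb)F}{4(k^2-\kappa^2)}+O(A^3).$$
From $\mu=\langle M^0_{11}+M^0_{12}V_{21}/V_{11}\rangle$ we get
$$\mu=-\frac{s\kappa^2A^2}{8(k^2-\kappa^2)}+\mu_4(\Omega)A^4+O(A^6).$$

To find $\mu_4(1)$, use the breather (11) with $x_0=0$. It has $u_x=0$ and exponent $\mu=0$, and its first harmonic corresponds to $A=2\kappa+O(\kappa^3)$. Its other harmonics are $O(\kappa^3)$. They change $\mu$ by $O(\kappa^6)$, since $\mu$ is even in $u$ and its quadratic part does not mix harmonics. Hence $\mu_4(1)=s/32k^2$, and for $2\kappa\le A$
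$$\mu=\frac s{8k^2}\Gamma+O(A^6),\qquad \Gamma=\tfrac14A^2(A^2-4\kappa^2)\ge0. \tag{23}$$

*Step 3.* For the actual solution put $v=u(0,t)-F$ and $\sigma=\sin(v/2)$. No smallness of $v$ is assumed. After the switch-on, $u_x=cv'$ and
$$M-M^0=\tfrac{1+c}4v'J-\tfrac b2(\Pi_{F+v}-\Pi_F),$$
$$\Pi_{F+v}-\Pi_F=\tfrac12\sin v\,[J,\Pi_F]+\sigma^2(1-2\Pi_F).$$
The Hermitian part $\mathcal H$ of $V^{-1}(M-M^0)V$ therefore satisfies
$$|\mathcal H|\le\tfrac12|\sigma|\operatorname{Re}b+CA(|v'|+|\sigma|),$$
$$\mathcal H_{11}\le\left[(1+c)F'v'-F\sin v\right]\operatorname{Re}\tfrac1{8k}+CA^3(|v'|+|\sigma|).$$
With $z=V^{-1}\chi$ and $y=|z_2|/|z|$, we have
$$\partial_t\log|z|\le\operatorname{Re}\mu+\mathcal H_{11}+2|\mathcal H|y+y^2\operatorname{Re}(s-2\mu)\le\operatorname{Re}\mu+\mathcal H_{11}+\frac{|\mathcal H|^2}{|\operatorname{Re}(s-2\mu)|}. \tag{24}$$

Now average over $[0,T]$. The switch-on contributes $O(1/T)$. The identity
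$$F'v'-F\sin v=(F'\sin v)'+2F'v'\sigma^2-\kappa^2F\sin v \tag{25}$$
shows that the mean of its left side is bounded in modulus by $\varepsilon\langle v'^2+\sigma^2\rangle+C_\varepsilon A^6+O(1/T)$. Here $\varepsilon>0$ is arbitrary, provided $A_0$ is small.

Since $E\ge0$, (2) gives $\langle F'v'\rangle\le-\langle v'^2\rangle+O(1/T)$. Then (22)–(25) yield
$$\frac1T\log|\chi(0,T)|\le-2\Gamma-(2+c^2)\langle v'^2\rangle+\langle v'^2+\sigma^2\rangle+CA^6+O(1/T).$$
The momentum flux in (2) is
$$P'=\left[\tfrac12F'^2-1+\cos F\right]+\left[F'v'-\sin F\sin v\right]+\tfrac{1+c^2}2v'^2-2\sigma^2\cos F.$$
The first bracket has mean $\Gamma+O(A^6)$ over a period, and (25) controls the second. As $P\ge-E$,
$$\langle\sigma^2\rangle\le E(T)/T+\Gamma+(1+c^2)\langle v'^2\rangle+CA^6+O(1/T).$$
Combining the two estimates, uniformly on $\mathcal D$,
$$\frac I{2T}+\frac{E(T)}T\ge\Gamma-CA^6-O(1/T).$$
Integration over $\mathcal D$ and (21) give (20). ∎

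Theorems 2 and 3 together locate the threshold. Let $\Phi_{\min}$ be the infimum of $\liminf E(T)/T$ over all switch-ons. As $\kappa\to0$ with $A=2\alpha_0\kappa$,
$$\Phi_{\min}=O(\kappa^6)\quad\text{if }\alpha_0<1,\qquad \liminf\kappa^{-4}\Phi_{\min}>0\quad\text{if }\alpha_0>1.$$

**4 – A sufficient incident energy, independent of the frequency.**

Let $\mathcal E=\frac12A^2\Omega^2$ be the incident energy density used in [3].

**Theorem 4.** *For all $A$, $\Omega$ and every switch-on, every limit point of $E(T)/T$ lies between*
$$\frac{4c}{(1+c)^2}\left(c\mathcal E-|c-1|\sqrt{\mathcal E}-1\right)\quad\text{and}\quad\frac{4c}{(1+c)^2}\left(c\mathcal E+|c-1|\sqrt{\mathcal E}\right).$$

*Proof.* By (2), $(E-P)'=1-\cos u-\frac12\ell^2$, so $\langle\ell^2\rangle\le4$ on $[0,T]$. By (1), $E'=c(1+c)^{-2}(cF'+\ell)(F'-\ell)$. Since $\langle F'^2\rangle\to4\mathcal E$, the Cauchy–Schwarz inequality gives both bounds. ∎

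For $c\ge1$ the lower bound is positive as soon as $\mathcal E>1$. In the units of [3] this is an incident energy of $3$, against the observed threshold $1.68$. As $\mathcal E\to\infty$, the transmitted fraction of the incident power $c\mathcal E$ tends to the Fresnel value $4c/(1+c)^2$.

## Conclusion

Reflection below the threshold observed in [3] is not total. Among the weak waves of Theorem 1, the mean transmitted power vanishes only for multi-breather inputs, and it is comparable to the squared distance from them. Near the band edge the threshold is a change in the order of magnitude of this power. It occurs at the incident energy $2(\omega_2^2-\Omega^2)$ in the units of [3], so it does depend on the frequency. For the interface amplitude $2A$, it agrees to leading order with the prediction $4\arccos\Omega$ of [4].

The results concern a dispersionless first medium, and sharpness is proved only as $\Omega\to1$. Theorem 2 uses a designed switch-on, so an abrupt one might trigger transmission earlier. The exponent $4$ in Theorem 3 is not claimed to be optimal, and the transmitted field has not been resolved into breathers and kinks.

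## Comment

The multi-breathers of Theorem 1 are obtained by the interpolation method of Date [20]. Let $j$ run over the $n=N-1$ odd integers with $|j|<N$, and take small numbers $\gamma_j=\overline{\gamma_{-j}}$. Seek a vector polynomial $\chi=e_1+\sum_{i=1}^n\chi^{(i)}b^i$ such that
$$\chi(-b_j)=\gamma_je^{-s_jt-k_jx}J\chi(b_j). \tag{26}$$
For $\gamma=0$ the unique solution is $\prod(1+b/b_j)\,e_1$. So (26) has a unique solution for small $\gamma$ and $x\ge0$, and it is real.

Let $B/2$ be the polar angle of $\chi^{(n)}$, and put $u=B$, $\ell=-2\chi_2^{(1)}$. The residuals of the two equations (3) are polynomials of degree at most $n$ that vanish at $b=0$. They also satisfy (26), because $M(-b)=JM(b)J^{-1}-s$, and likewise with $k$ for the $x$-equation. Hence they vanish. The coefficient of $b^n$ gives $\ell=B_t+B_x$, so $B$ solves sine-Gordon.

This solution has odd harmonics and decays exponentially in $x$, so its mean flux is zero. The ratio $\chi_2/\chi_1$ is small on $U_r$, so $B$ provides the outgoing state of $F_B$. Thus $\Phi(F_B)=0$.

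To first order, Lagrange interpolation gives $B=\sum C_j\gamma_je^{-s_jt-k_jx}$ with every $C_j\ne0$. Since $k_j-cs_j\ne0$, the inverse function theorem lets us prescribe the gap harmonics of $F_B$.

Finally, at $x=0$ the coefficients of $\chi$ are rational in $z=e^{i\Omega t}$. As $z\to\infty$, each condition (26) becomes either $\chi(-b_j)=0$ or $\chi(b_j)=0$. This limiting system is nonsingular, and its solution is a scalar polynomial of exact degree $n$ times $e_1$. Therefore $\ell$, $B_t$ and $cF_B'=(1+c)B_t-\ell$ all tend to zero as $z\to\infty$. A nonzero real trigonometric polynomial cannot do so. Hence no such multi-breather matches a monochromatic wave.

## References

1. S. L. McCall, E. L. Hahn, Phys. Rev. 183 (1969) 457.
2. W. Chen, D. L. Mills, Phys. Rev. Lett. 58 (1987) 160.
3. J-G. Caputo, J. Leon, A. Spire, Phys. Lett. A 283 (2001) 129; arXiv:nlin/0103009.
4. F. Geniet, J. Leon, Phys. Rev. Lett. 89 (2002) 134102.
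5. F. Geniet, J. Leon, J. Phys.: Condens. Matter 15 (2003) 2933.
6. J. Leon, *Nonlinear supratransmission as a fundamental instability*, arXiv:nlin/0310007.
7. P. Maniadis, G. Kopidakis, S. Aubry, Physica D 216 (2006) 121.
8. H. Susanto, *Boundary driven waveguide arrays: supratransmission and saddle-node bifurcation*, arXiv:0809.3861.
9. A. S. Fokas, Commun. Math. Phys. 230 (2002) 1.
10. L. Huang, J. Lenells, *Construction of solutions and asymptotics for the sine-Gordon equation in the quarter plane*, arXiv:1710.01530.
11. A. Boutet de Monvel, V. Kotlyarov, J. Inst. Math. Jussieu 6 (2007) 579.
12. J. Lenells, A. S. Fokas, *The nonlinear Schrödinger equation with t-periodic data*, I and II, arXiv:1412.0304, 1412.0306.
13. G. Hwang, Stud. Appl. Math. 132 (2014) 381.
14. P. Deift, T. Kriecherbauer, S. Venakides, Comm. Pure Appl. Math. 48 (1995) 1187.
15. A. Sakhnovich, *Evolution of Weyl functions and initial-boundary value problems*, arXiv:1507.08796.
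16. C. Bennewitz, Commun. Math. Phys. 218 (2001) 131.
17. S. Bochner, R. S. Phillips, Ann. of Math. 43 (1942) 409.
18. I. Gohberg, M. A. Kaashoek, A. L. Sakhnovich, J. Differential Equations 146 (1998) 375.
19. D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer (2001).
20. E. Date, Proc. Japan Acad. Ser. A 55 (1979) 27.

The passage from a Riccati equation to a transport equation for its Laplace kernel, used in (9), follows B. Simon, Ann. of Math. 150 (1999) 1029.
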